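\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\reu}{\R^{1+n}_+}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\gA}{\nabla\!_A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
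\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Representation via a Cauchy formula]{Representation of solutions to
elliptic systems via a differentiated Cauchy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Auscher and Mourgoglou that
classify the solutions of $t$-independent elliptic systems with non-tangential
maximal, area integral or Carleson control. The full range of exponents is
covered. The main point is a Cauchy formula for high transversal derivatives of
the conormal gradient, which holds in one weighted $L^2$ space, independent of
the exponent and of the type of control.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to simplify the proof of the classification obtained by Auscher
and Mourgoglou \cite{AM}. It asserts that a solution of a $t$-independent
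elliptic system which obeys one of the usual interior estimates has a conormal
gradient at the boundary, and is recovered from it by a semigroup.

The idea is visible for a harmonic function $u$ in the upper half-plane. The
function $f=\pd_xu-i\pd_tu$ is holomorphic in $x+it$, and one would like to
write it as the Cauchy integral of its values on a horizontal line. Whether this
integral makes sense, and whether large semicircles can be discarded, depends on
the class to which $f$ belongs. No such question arises for the formula
\[
 f^{(k)}(\zeta)=\frac{k!}{2\pi i}\int_{\im w=t}\frac{f(w)}{(w-\zeta)^{k+1}}\,dw,
 \qquad \im\zeta>t>0,
\]
which holds for large $k$ as soon as $f$ grows at most polynomially above the
line. It determines $f$ up to a polynomial, and the polynomial can be removed at
the very end. We shall do the same for systems.

Let us fix the notation, which is mostly that of \cite{AM}. Let $n,m\ge1$ and
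$\reu=(0,\infty)\times\R^n$. Vectors of $\C^{m(1+n)}=\C^m\oplus\C^{mn}$ are
written $v=[v_\no,v_\ta]^T$. If $X$ is a space of $\C^{m(1+n)}$-valued
distributions on $\R^n$, then $X_D$ consists of the $f\in X$ with
$\curl_xf_\ta=0$. We set $\mH=L^2_D$. We consider weak solutions
$u\in W^{1,2}_\loc(\reu;\C^m)$ of
\[
 Lu=-\divv A\nabla u=0,\qquad A=A(x)=\begin{bmatrix}a&b\\c&d\end{bmatrix},
\]
where $A$ is bounded, measurable, independent of $t$, and satisfies
$\re\pair{Af}{f}\gtrsim\|f\|_2^2$ for $f\in\mH$. In particular, $a$ is
invertible in $L^\infty$. Hence the conormal gradient
$\gA u=[(A\nabla u)_\no,\nabla_xu]^T$ is pointwise comparable to $\nabla u$. Put
\[
 D=\begin{bmatrix}0&\divv_x\\-\nabla_x&0\end{bmatrix},\qquad
 B=\begin{bmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{bmatrix},\qquad
 N=\begin{bmatrix}I&0\\0&-I\end{bmatrix}.
\]
By \cite{AAMc,AA}, the conormal gradients of weak solutions are exactly the
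$F\in L^2_\loc(\reu)$ that satisfy, in the sense of distributions,
\begin{equation}\label{eq:CR}
 \pd_tF+DBF=0,\qquad \curl_xF_\ta=0.
\end{equation}
For $L^*$, the matrix $B$ is replaced by $\wt B=NB^*N$.

The operator $DB$ is bisectorial on $L^2$ and has a bounded holomorphic
functional calculus on $\mH$, the closure of its range \cite{AKMc,AAMc}. Let
$\chi^\pm$ be the indicator function of $\{\pm\re z>0\}$, let $[z]=\pm z$ on
this set, and define
\[
 S(t)=e^{-t[DB]},\qquad S^\pm(t)=S(t)\chi^\pm(DB).
\]
We write $H^p$ for the real Hardy space, with $H^p=L^p$ if $p>1$. Auscher and
Stahlhut \cite{AS} studied the interval $I_L$ of those
$p\in(\frac n{n+1},p_+(DB))$ for which the Hardy space $H^p_{DB}$ adapted to
$DB$ equals $H^p_D$ with equivalent norms. The number $p_+(DB)>2$ is defined in
\cite[Section 3.2]{AS}, and its value plays no role below. They extended the
functional calculus to the spaces $X_D$ appearing in the next two statements. We
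keep the same symbols for the extensions, and write $X^+_{DB}$ for the range of
$\chi^+(DB)$ in $X_D$. The maximal function $\tN$ and the tent spaces are
recalled in Section \ref{sec:weak}.

Here are the results to be proved. They are Theorems 1.1 and 1.3 of \cite{AM}.

\begin{thm}\label{thm:main1}
Let $p\in I_L$ and let $u$ be a weak solution of $Lu=0$ on $\reu$. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $\tN(\nabla u)\in L^p$.
\item[(ii)] $t\pd_t\nabla u\in T^p_2$, and $\gA u(t,\cdot)\to0$ in $\mD'$ as
$t\to\infty$.
\item[(iii)] There is a unique $F_0\in H^{p,+}_{DB}$ with
$\gA u(t,\cdot)=S(t)F_0$ for all $t>0$.
\item[(iv)] There is $h\in H^p_D$ with $\gA u(t,\cdot)=S^+(t)h$ for all $t>0$.
\end{enumerate}
In this case $F_0=\chi^+(DB)h$ is the limit of $\gA u(t,\cdot)$ as $t\to0$, and
\[
 \|\tN(\nabla u)\|_p\sim\|t\pd_t\nabla u\|_{T^p_2}\sim\|F_0\|_{H^p}.
\]
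\end{thm}

\begin{thm}\label{thm:main2}
Let $q\in I_{L^*}$. If $q>1$, set $p=q'$, $X=\dot W^{-1,p}$ and
$(T^q_2)'=T^p_2$. If $q\le1$, set $\alpha=n(\frac1q-1)$,
$X=\dot\Lambda^{\alpha-1}$ (which is $\mathrm{BMO}^{-1}$ for $\alpha=0$) and
$(T^q_2)'=T^\infty_{2,\alpha}$. For a weak solution $u$ of $Lu=0$ on $\reu$, the
following conditions are equivalent.
\begin{enumerate}
\item[(a)] $t\nabla u\in(T^q_2)'$, and $u(t,\cdot)\to0$ in $\mD'$ modulo
constants as $t\to\infty$.
\item[(b)] There is a unique $F_0\in X^+_{DB}$ with $\gA u(t,\cdot)=S(t)F_0$
for all $t>0$.
\item[(c)] There is $h\in X_D$ with $\gA u(t,\cdot)=S^+(t)h$ for all $t>0$.
\end{enumerate}
In this case $F_0=\chi^+(DB)h$ is the weak-star limit of $\gA u(t,\cdot)$ as
$t\to0$, and
\[
 \|t\nabla u\|_{(T^q_2)'}\sim\|F_0\|_X.
\]
The condition at infinity in {\rm(a)} may be omitted when $q>1$ and
$\frac1p>\frac12-\frac1n$.
\end{thm}

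That the representation implies the interior estimates is a result of \cite{AS}.
We quote it, as is done in \cite{AM}. The contribution of \cite{AM} is the
converse, and this is what we prove. All that we take from \cite{AS} is stated
in Section \ref{sec:basic}. It concerns the boundary operators and the solutions
they generate, and says nothing about a solution which is not yet known to be
represented. No result of \cite{AM} is used.

Let us say where the simplification lies. In \cite{AM}, the equation
\eqref{eq:CR} is tested against the adjoint semigroup. This semigroup has little
spatial decay, so the pairings and their limits have to be justified in spaces
fitted to $p$. This leads to a theory of slice-spaces and of operators acting on
them, to special classes of test functions, and to separate arguments according
to the control and the exponent. For (i) with $p\le1$, the trace is first
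constructed in a further space of Besov type. Here we use a single Hilbert space,
$L^2((1+|x|)^{-2n}dx)$. In it, the Cauchy formula (Proposition
\ref{prop:cauchy}) follows from the $L^2$ resolvent bound and an ordinary
differential equation. One computation (Proposition \ref{prop:trace}) then gives
the representation up to a polynomial in $t$, for all the tent space controls at
once. A distinction between exponents remains only for (i).

We close with the origin of the ingredients. The case $p=2$, and the method of
testing with the adjoint semigroup, are due to Auscher and Axelsson \cite{AA}.
From \cite{AM} we keep the idea of building the trace by a Calder\'on formula
applied to a $t$-derivative of the solution, and the last step in the proof of
Theorem \ref{thm:main2}. Amenta and Auscher \cite{AmA} extended the tent space
part of the classification to fractional regularity. Their proof also uses
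slice-spaces and also ends with a polynomial remainder. The uniqueness theorems
of Auscher and Egert \cite{AE} follow another route, but they assume solvability
of an adjoint problem. Our real variable arguments for (i) come from Kenig and
Pipher \cite{KP} when $p\ge2$, and from Hofmann, Mitrea and Morris \cite{HMiMo}
when $p<2$. The latter argument is applied in \cite{AM} to a trace constructed
beforehand, whereas we apply it at positive height, where no trace is needed. The
weighted resolvent bound is an instance of Davies' conjugation method \cite{Da}.
Extending a functional calculus by duality with decaying functions is familiar
from adapted BMO spaces \cite{HM}, and taking many $t$-derivatives to gain decay
is familiar from layer potentials, see for instance \cite{BHLMP}.

\section{Some estimates for weak solutions}\label{sec:weak}

For $G\in L^2_\loc(\reu)$, write $G_t=G(t,\cdot)$. With
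$W(t,x)=(t/2,2t)\times B(x,3t)$, set
\[
 \mW G(t,x)=\Big(\fint_{W(t,x)}|G|^2\Big)^{1/2},\qquad
 \tN G(x)=\sup_{t>0}\mW G(t,x).
\]
The tent spaces are defined by
\begin{align*}
 \|G\|_{T^p_2}^p&=\int_{\R^n}\Big(\iint_{|y-x|<t}|G(t,y)|^2
   \,\frac{dt\,dy}{t^{n+1}}\Big)^{p/2}dx,\\
 \|G\|_{T^\infty_{2,\alpha}}^2&=\sup_{x,r}\frac1{r^{n+2\alpha}}
   \int_0^r\!\!\int_{B(x,r)}|G(t,y)|^2\,\frac{dy\,dt}t.
\end{align*}
Other Whitney parameters or apertures give equivalent norms. The space called
$(T^q_2)'$ above is the dual of $T^q_2$ for the measure $dt\,dx/t$. See
\cite{CMS}, and \cite{AmA} for $q<1$. We have
\begin{equation}\label{eq:whitney}
 \mW G(t,x)\lesssim\min\big\{t^{-n/p}\|\tN G\|_p,\ t^{-n/p}\|G\|_{T^p_2},\
 t^{\alpha}\|G\|_{T^\infty_{2,\alpha}}\big\}.
\end{equation}
Indeed, with enlarged parameters, the maximal function and the area integral
dominate $\mW G(t,x)$ at every point of $B(x,t)$. The third bound is immediate.

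From now on, a \emph{solution} means an $L^2_\loc$ solution $F=\gA u$ of
\eqref{eq:CR}, and $F^{(j)}=\pd_t^jF$. The next lemma is standard.

\begin{lem}\label{lem:local}
Every solution $F$ belongs to $C^\infty(0,\infty;L^2_\loc)$. For $j\ge0$,
$F^{(j)}$ is a solution and
\begin{equation}\label{eq:slice}
 \Big(\fint_{B(x,2t)}|F^{(j)}_t|^2\Big)^{1/2}\lesssim t^{-j}\,\mW F(t,x).
\end{equation}
In particular, \eqref{eq:CR} holds for each fixed $t>0$.
\end{lem}

\begin{proof}
If $\eta\in C_0^\infty(\reu)$, then $\nabla(\eta u)(t,\cdot)\in\mH$ for almost
every $t$. So the usual proof of Caccioppoli's inequality
$\|\eta\nabla u\|_2\lesssim\|u\nabla\eta\|_2$ applies. The difference quotients
of $u$ in $t$ are weak solutions. They converge to $\pd_tu$ in $L^2_\loc$, hence
in $W^{1,2}_\loc$. Thus $F^{(1)}=\gA\pd_tu$ is a solution, and
$\|\eta F^{(1)}\|_2\lesssim\|F\nabla\eta\|_2$. By iteration, the $L^2$ average
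of $F^{(j)}$ on $(3t/4,3t/2)\times B(x,2t)$ is at most $C_jt^{-j}\mW F(t,x)$.
Conclude by the Sobolev embedding in the variable $t$, for functions valued in
$L^2(B(x,2t))$.
\end{proof}

Let $L^2_{\pm n}$ be the Hilbert spaces with norms
$\|f\|_{2,\pm n}=\|(1+|x|)^{\pm n}f\|_2$. They are dual to each other for
$\pair fg=\int f\cdot\bar g$. We say that a solution has \emph{order}
$\gamma\ge0$ if $\mW F(t,x)\le Ct^{-\gamma}$ on $\reu$.

\begin{lem}\label{lem:growth}
Let $F$ be a solution of order $\gamma$. Then $F\in C^\infty(0,\infty;L^2_{-n})$
and, for $j\ge0$,
\begin{equation}\label{eq:growth}
 \|F^{(j)}_t\|_{2,-n}\lesssim t^{-j-\gamma}(1+t)^{n/2}.
\end{equation}
Moreover, if $v$ is in the $L^2$ domain $\dom(D)$ and $v,B^*Dv\in L^2_n$, then
\begin{equation}\label{eq:ibp}
 \pair{F^{(j+1)}_t}{v}=-\pair{F^{(j)}_t}{B^*Dv}.
\end{equation}
\end{lem}

\begin{proof}
For $R\ge1$, cover $B(0,R)$ by $O((1+R/t)^n)$ balls of radius $t$. By
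\eqref{eq:slice},
\[
 \int_{B(0,R)}|F^{(j)}_t|^2\lesssim R^n(1+t)^nt^{-2j-2\gamma}.
\]
Multiplying by $R^{-2n}$ and summing over dyadic $R$ gives \eqref{eq:growth}.
Smoothness in $L^2_{-n}$ follows by Taylor's formula.

Let $f=F^{(j)}_t$, so that $DBf=-F^{(j+1)}_t\in L^2_{-n}$. Let
$\eta_R=\eta(\cdot/R)$, where $\eta\in C_0^\infty(\R^n)$ equals $1$ near $0$.
Then $\eta_RBf\in\dom(D)$ and, as $D$ is self-adjoint,
\[
 \pair{\eta_RDBf}{v}+\pair{[D,\eta_R]Bf}{v}=\pair{\eta_Rf}{B^*Dv}.
\]
The commutator is multiplication by a matrix of size $O(1/R)$. Let $R\to\infty$.
\end{proof}

\section{Review of the functional calculus of $DB$}\label{sec:basic}

Let $\Sigma_\mu=\{z\ne0:|\arg(\pm z)|<\mu\}$. The operators $DB$ and
$B^*D=(DB)^*$ are bisectorial of some angle $\omega<\pi/2$. Fix
$\omega<\nu<\mu<\pi/2$. Then
\begin{equation}\label{eq:res}
 \|(\lambda-B^*D)^{-1}\|_{L^2\to L^2}\lesssim|\lambda|^{-1},\qquad
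 \lambda\notin\Sigma_\nu\cup\{0\}.
\end{equation}
Let $\Psi$ be the class of $\theta\in H^\infty(\Sigma_\mu)$ with power decay at
$0$ and $\infty$. For $\theta\in\Psi$, one has on all of $L^2$
\begin{equation}\label{eq:dunford}
 \theta(B^*D)=\frac1{2\pi i}\int_{\pd\Sigma_\nu}\theta(\lambda)
 (\lambda-B^*D)^{-1}\,d\lambda,
\end{equation}
and likewise for $DB$. The adjoint of $\theta(DB)$ is $\theta^*(B^*D)$, where
$\theta^*(z)=\overline{\theta(\bar z)}$, and
$\theta(B^*D)B^*=B^*\theta(DB^*)$. We shall use
\[
 \psi_j(z)=z^je^{-[z]},\qquad e^\pm_{j,s}(z)=z^je^{\mp sz}\chi^\pm(z),\qquad
 E^\pm_j(s)=e^\pm_{j,s}(DB).
\]

To treat the two theorems together, we adopt the following conventions.
\begin{itemize}
\item In the \emph{first setting}, $p\in I_L$, $X=H^p$,
$\|G\|_\mT=\|G\|_{T^p_2}$ and $\gamma=n/p$. The space $X_D$ has its
quasi-norm topology, for which $X\cap\mH$ is dense.
\item In the \emph{second setting}, $q$ and $X$ are as in Theorem
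\ref{thm:main2}, $\|G\|_\mT=\|tG\|_{(T^q_2)'}$ and $\gamma=n+1-n/q$. The space
$X_D$ has its weak-star topology.
\end{itemize}
In the second setting, $X$ is the dual of $\dot H^{1,q}$. The space $X_D$
consists of the $f\in\mS'$ with $|\pair f\varphi|\le C\|D\varphi\|_{H^q}$ for
all $\varphi\in\mS$, and the best $C$ is an equivalent norm. Thus $X_D$ is the
dual of $H^q_D$ for the pairing $(f,D\varphi)\mapsto\pair f\varphi$.

In both settings, convergence in $X_D$ implies convergence in $\mS'$. Also
$0<\gamma<n+1$ and, by \eqref{eq:whitney},
\begin{equation}\label{eq:order}
 \mW G(t,x)\lesssim t^{-\gamma}\|G\|_\mT.
\end{equation}

\begin{thm}[\cite{AS}]\label{thm:AS}
The following hold.
\begin{enumerate}
\item In both settings, for $\theta\in H^\infty(\Sigma_\mu)$, the operator
$\theta(DB)$ extends from $X\cap\mH$ to a continuous operator on $X_D$, with
$\|\theta(DB)h\|_X\lesssim\|\theta\|_\infty\|h\|_X$. The extended calculus is
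linear and multiplicative in $\theta$.
\item In both settings, for $h\in X_D$, $S(t)h$ tends to $h$ as $t\to0$ and to
$0$ as $t\to\infty$.
\item In the first setting, for every large integer $k$, all $h\in H^p\cap\mH$,
and all $G\in L^2$ with compact support in $\reu$,
\[
 \|\psi_k(sDB)h\|_{T^p_2}\lesssim\|h\|_{H^p},\qquad
 \Big\|\int_0^\infty\psi_k(sDB)G_s\,\frac{ds}s\Big\|_{H^p}
 \lesssim\|G\|_{T^p_2}.
\]
\item For $h\in X^+_{DB}$, $F_t=S(t)h$ is a solution. It satisfies
$\|\tN F\|_p+\|t\pd_tF\|_\mT\lesssim\|h\|_X$ in the first setting, and
$\|F\|_\mT\lesssim\|h\|_X$ in the second.
\end{enumerate}
\end{thm}

In the first setting, (1)--(3) are the basic properties of $H^p_{DB}$
\cite[Section 4]{AS}, read with the hypothesis $H^p_{DB}=H^p_D$. If
$q\in I_{L^*}$, they hold for $D\wt B$ on $H^q_D$, hence also for
$DB^*=-N(D\wt B)N$. The extension of $\theta(DB)$ in the second setting is the
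adjoint of $\theta^*(DB^*)$, which explains (1) and (2) in that case. We record
from (3) that, for large $k$,
\begin{equation}\label{eq:dualSF}
 \|\psi_{k-1}(sDB^*)D\varphi\|_{T^q_2}\lesssim\|D\varphi\|_{H^q},\qquad
 \varphi\in\mS,\quad q\in I_{L^*}.
\end{equation}
Item (4) collects the \textit{a priori} estimates
\cite[Theorems 9.1 and 11.8, Section 14.1]{AS}. That $S(t)h$ solves
\eqref{eq:CR} is clear for data in $L^2$. It persists for general data by
approximation, since the estimates give bounds in $L^2_\loc(\reu)$.

We fix an integer $k\ge2n$ for which (3) holds in the first setting, or
\eqref{eq:dualSF} in the second. As $t\mapsto e^\pm_{0,t}$ is smooth from
$(0,\infty)$ into $H^\infty(\Sigma_\mu)$, item (1) gives, in $\mS'$,
\begin{equation}\label{eq:der}
 \pd_t^kS^\pm(t)h=(\mp1)^kE^\pm_k(t)h,\qquad h\in X_D,\quad t>0.
\end{equation}

Let us see what is left to do. Since $S^+(t)=S(t)\chi^+(DB)$, items (1) and (2)
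show that (iii) and (iv) are equivalent, that (b) and (c) are equivalent, and
that $F_0=\chi^+(DB)h$ is the limit at $t=0$, hence is unique. Next,
$u(t,\cdot)\to0$ in $\mD'$ modulo constants if and only if
$\nabla_xu(t,\cdot)\to0$ in $\mD'$, because the test functions of mean zero are
the divergences of test functions. So (2) and (4) show that (iii) implies (i)
and (ii), and that (b) implies (a), with the upper bounds by $\|F_0\|_X$.

It remains, under each of (i), (ii) and (a), to \emph{find $h\in X_D$ with
$\gA u(t,\cdot)=S^+(t)h$ and $\|h\|_X$ controlled by the corresponding interior
norm.}

\section{Preparation: the Cauchy formula and the trace}

We begin with a weighted bound. Its short proof is in Section
\ref{sec:technical}.

\begin{lem}\label{lem:weight}
For $\lambda\notin\Sigma_\nu\cup\{0\}$ and $\varphi\in L^2_n$,
\[
 \|(\lambda-B^*D)^{-1}\varphi\|_{2,n}\lesssim
 |\lambda|^{-1}(1+|\lambda|^{-1})^n\|\varphi\|_{2,n}.
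\]
\end{lem}

Inserting this into \eqref{eq:dunford}, we obtain, for $\theta\in\Psi$,
\begin{equation}\label{eq:wcalc}
 \|\theta(B^*D)\varphi\|_{2,n}\lesssim\|\varphi\|_{2,n}
 \int_{\pd\Sigma_\nu}|\theta(\lambda)|\,(1+|\lambda|^{-n})\,
 \frac{|d\lambda|}{|\lambda|}.
\end{equation}
For $\theta=e^\pm_{j,s}$ with $j>n$, the integral is $O(s^{-j}+s^{n-j})$. By
duality, $E^\pm_j(s)$ extends from $L^2$ to a bounded operator on $L^2_{-n}$,
with
\begin{equation}\label{eq:E}
 \|E^\pm_j(s)\|_{L^2_{-n}\to L^2_{-n}}
 =\|e^\pm_{j,s}(B^*D)\|_{L^2_n\to L^2_n}\lesssim s^{-j}(1+s)^n,\qquad j>n.
\end{equation}
The following statement is the heart of the proof. It involves no exponent $p$
and no Hardy space.

\begin{prop}[Cauchy formula]\label{prop:cauchy}
Let $F$ be a solution of some nonnegative order and let $j\ge2n$. For all
$s,t>0$, we have in $L^2_{-n}$
\[
 E^+_j(s)F_t=(-1)^jF^{(j)}_{t+s},\qquad E^-_j(s)F_t=0.
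\]
\end{prop}

\begin{proof}
\textbf{Step 1.} Test functions. Let $\varphi\in L^2_n$ and
$0<\varepsilon\le1$, and set
$\varphi_\varepsilon=(I+i\varepsilon B^*D)^{-j-2}\varphi$. By Lemma
\ref{lem:weight} with $\lambda=i/\varepsilon$, the $\varphi_\varepsilon$ are
bounded in $L^2_n$. They converge to $\varphi$ in $L^2$ as $\varepsilon\to0$,
hence weakly in $L^2_n$. It is therefore enough to test both identities against
$\varphi_\varepsilon$, for fixed $\varepsilon$. Note that
$(B^*D)^l\varphi_\varepsilon\in L^2_n$ for $0\le l\le j$, because
$B^*D(I+i\varepsilon B^*D)^{-1}$ is a linear combination of $I$ and of the
resolvent.

For $r\ge0$, put
\[
 v^\pm_r=\theta^\pm_r(B^*D)\varphi,\qquad
 \theta^\pm_r(z)=z^je^{\mp rz}\chi^\pm(z)(1+i\varepsilon z)^{-j-2}.
\]
Both $\theta^\pm_r$ and $\pd_r\theta^\pm_r=\mp z\theta^\pm_r$ are bounded by
$C_\varepsilon\min(|z|^j,|z|^{-1})$, uniformly in $r\ge0$. By \eqref{eq:wcalc}
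and dominated convergence, $r\mapsto v^\pm_r$ is $C^1$ from $[0,\infty)$ into
$L^2_n$. Moreover $v^\pm_r\in\dom(D)$ and
\begin{equation}\label{eq:v}
 \pd_rv^\pm_r=\mp B^*Dv^\pm_r,\qquad
 v^+_0+v^-_0=(B^*D)^j\varphi_\varepsilon.
\end{equation}
For $r>0$, we have $v^\pm_r=e^\pm_{j,r}(B^*D)\varphi_\varepsilon$, so that
$\pair{F_t}{v^\pm_r}=\pair{E^\pm_j(r)F_t}{\varphi_\varepsilon}$.

\smallskip
\textbf{Step 2.} The negative part. Let $t>0$ and $s\ge0$. By \eqref{eq:ibp} and
\eqref{eq:v}, the function $r\mapsto\pair{F_{t+r}}{v^-_{s+r}}$ has derivative
zero on $[0,\infty)$. By \eqref{eq:growth} and \eqref{eq:E}, it is
$O(r^{n/2}r^{n-j})$ as $r\to\infty$. Since $j\ge2n$, it vanishes identically.
Thus
\begin{equation}\label{eq:minus}
 \pair{F_t}{v^-_s}=0,\qquad t>0,\quad s\ge0.
\end{equation}
This proves the second identity.

\smallskip
\textbf{Step 3.} The positive part. For the same reason,
$r\mapsto\pair{F_{t+r}}{v^+_{s-r}}$ is constant on $[0,s]$. Using
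$\pair{F_{t+s}}{v^-_0}=0$ from \eqref{eq:minus}, and then \eqref{eq:ibp} $j$
times, we get
\[
 \pair{F_t}{v^+_s}=\pair{F_{t+s}}{v^+_0}
 =\pair{F_{t+s}}{(B^*D)^j\varphi_\varepsilon}
 =(-1)^j\pair{F^{(j)}_{t+s}}{\varphi_\varepsilon}.\qedhere
\]
\end{proof}

We can now produce the trace. By a \emph{polynomial} we mean a polynomial in $t$
with coefficients in $L^2_\loc(\R^n)$.

\begin{prop}\label{prop:trace}
In either setting, let $F$ be a solution such that $G=t^\ell F^{(\ell)}\in\mT$
for some integer $0\le\ell\le k$. Then there is $h\in X_D$, with
$\|h\|_X\lesssim\|G\|_\mT$, such that $F_t-S^+(t)h$ is a polynomial.
\end{prop}

\begin{proof}
\textbf{Step 1.} The candidate. For $i\ge1$, let $G^i$ be $G$ multiplied by the
indicator function of $[1/i,i]\times B(0,i)$, and set
\[
 g_i=\int_0^\infty\psi_k(sDB)G^i_s\,\frac{ds}s\in\mH.
\]
We claim that a subsequence of $(g_i)$ converges in $X_D$ to some $g$ with
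$\|g\|_X\lesssim\|G\|_\mT$. In the first setting, $G^i\to G$ in $T^p_2$, and the
claim follows from Theorem \ref{thm:AS}(3). In the second setting, for
$\varphi\in\mS$,
\[
 |\pair{g_i}\varphi|
 =\Big|\int_0^\infty\pair{sG^i_s}{B^*\psi_{k-1}(sDB^*)D\varphi}\,\frac{ds}s\Big|
 \lesssim\|G\|_\mT\|D\varphi\|_{H^q}
\]
by tent space duality and \eqref{eq:dualSF}. So $(g_i)$ is bounded in the dual
of the separable space $H^q_D$, and the claim follows again.

\smallskip
\textbf{Step 2.} The computation. Fix $t>0$. By the calculus in $L^2$,
\[
 E^+_k(t)g_i=\int_0^\infty s^kE^+_{2k}(t+s)G^i_s\,\frac{ds}s.
\]
Along the subsequence, the left hand side tends to $E^+_k(t)g$ in $\mS'$, by
Theorem \ref{thm:AS}(1). By \eqref{eq:order}, $F^{(\ell)}$ is a solution of
order $\ell+\gamma$. Hence \eqref{eq:growth} and \eqref{eq:E} bound the
$L^2_{-n}$ norm of the integrand, uniformly in $i$, by a multiple of
\[
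 s^{k-\gamma}(1+s)^{n/2}(t+s)^{-2k}(1+t+s)^n.
\]
This is integrable for $ds/s$, because $k>\gamma$ and $k\ge2n$. We use dominated
convergence, and then Proposition \ref{prop:cauchy} for $F^{(\ell)}$, to obtain
\[
 E^+_k(t)g=\int_0^\infty s^{k+\ell}E^+_{2k}(t+s)F^{(\ell)}_s\,\frac{ds}s
 =\int_0^\infty s^{k+\ell}F^{(2k+\ell)}_{t+2s}\,\frac{ds}s.
\]
Integrate by parts $k+\ell$ times in $L^2_{-n}$. The terms at infinity vanish,
since $k\ge\ell$ and \eqref{eq:growth} give
$\|s^lF^{(k+l)}_{t+2s}\|_{2,-n}=O(s^{n/2-k})$ for $l\ge0$. We find
\[
 E^+_k(t)g=\kappa F^{(k)}_t,\qquad \kappa=(-1/2)^{k+\ell}(k+\ell-1)!.
\]
Let $h=(-1)^kg/\kappa$. By \eqref{eq:der}, the solution $F_t-S^+(t)h$ has
vanishing $k$-th derivative in $t$, so it is a polynomial.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}: (ii) implies (iii)}

Apply Proposition \ref{prop:trace} to $F=\gA u$ with $\ell=1$. It gives
$h\in H^p_D$, with $\|h\|_{H^p}\lesssim\|t\pd_t\nabla u\|_{T^p_2}$, such that
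$F_t-S^+(t)h$ is a polynomial. This polynomial tends to $0$ in $\mD'$ as
$t\to\infty$, by (ii) and Theorem \ref{thm:AS}(2). Hence it is zero. \qed

\section{Proof of Theorem \ref{thm:main1}: (i) implies (iii)}

Let $F=\gA u$ satisfy $\tN F\in L^p$. By \eqref{eq:whitney}, $F$ has order
$n/p$, so Proposition \ref{prop:cauchy} applies to it. Let $\Delta_t$ be a
tiling of $\R^n$ by cubes of diameter $t$. For $Q\in\Delta_t$, let $Q^*$ be the
open $t$-neighborhood of $Q$. Since $Q^*\subset B(x,2t)$ for every $x\in Q$,
\eqref{eq:slice} gives
\begin{equation}\label{eq:cube}
 \Big(\frac1{|Q|}\int_{Q^*}|F_t|^2\Big)^{1/2}\lesssim\inf_Q\tN F,\qquad
 Q\in\Delta_t.
\end{equation}

\medskip
\noindent\textbf{Case $p<2$.} We reduce to a tent space estimate, by means of a
real variable lemma proved in Section \ref{sec:technical}.

\begin{lem}\label{lem:hardy}
Let $\frac n{n+1}<p<2$ and let $F$ be a solution with $\tN F\in L^p$. For all
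$t>0$,
\[
 \|F_t\|_2\lesssim t^{n/2-n/p}\|\tN F\|_p,\qquad
 \|F_t\|_{H^p}\lesssim\|\tN F\|_p.
\]
\end{lem}

Thus $F_t\in H^p\cap\mH$. Adding the two identities of Proposition
\ref{prop:cauchy} yields $\psi_k(sDB)F_t=(-s)^kF^{(k)}_{t+s}$. By Theorem
\ref{thm:AS}(3), with the norm taken in the variables $(s,x)$,
\[
 \|s^kF^{(k)}_{t+s}\|_{T^p_2}\lesssim\|F_t\|_{H^p}\lesssim\|\tN F\|_p.
\]
As $t\to0$, $s^kF^{(k)}_{t+s}$ tends to $s^kF^{(k)}_s$ in $L^2_\loc(\reu)$, so
Fatou's lemma gives $\|s^kF^{(k)}_s\|_{T^p_2}\lesssim\|\tN F\|_p$. Proposition
\ref{prop:trace} with $\ell=k$ now provides $h\in H^p_D$, with
$\|h\|_{H^p}\lesssim\|\tN F\|_p$, such that $F_t-S^+(t)h$ is a polynomial. Both
terms tend to $0$ in $\mD'$ as $t\to\infty$, by Lemma \ref{lem:hardy} and
Theorem \ref{thm:AS}(2). Hence $F_t=S^+(t)h$.

\medskip
\noindent\textbf{Case $p\ge2$.} Here $L^p$ embeds continuously in $L^2_{-n}$.
For $t\le1$, the weight is essentially constant on each cube of $\Delta_t$, so
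\eqref{eq:cube} gives
\[
 \|F_t\|_{2,-n}\lesssim\|\tN F\|_{2,-n}\lesssim\|\tN F\|_p.
\]
Choose $t_i\to0$ such that $F_{t_i}$ converges weakly in $L^2_{-n}$ to some $h$.
By \eqref{eq:cube} again,
$\int_{B(x,r)}|F_t|^2\lesssim\int_{B(x,r+t)}(\tN F)^2$ for all $x$ and $r$.
Letting $t=t_i\to0$, and then $r\to0$, we get $|h|\lesssim\tN F$ almost
everywhere by Lebesgue's differentiation theorem. The curl condition passes to
the limit. Hence $h\in H^p_D$ and $\|h\|_p\lesssim\|\tN F\|_p$.

Taking weak limits in Proposition \ref{prop:cauchy}, we obtain
\[
 E^+_k(s)h=(-1)^kF^{(k)}_s,\qquad E^-_k(s)h=0,\qquad s>0.
\]
These are the extensions of $E^\pm_k(s)$ to $L^2_{-n}$. They agree on $H^p_D$
with those of Theorem \ref{thm:AS}(1), because both are continuous from $H^p_D$
into $L^2_{-n}$ and they coincide on the dense subspace $L^p\cap\mH$. By
\eqref{eq:der}, $S^-(s)h$ and $P_s=F_s-S^+(s)h$ are therefore polynomials.

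The first one tends to $0$ at infinity, so it vanishes. Consequently
$S^+(s)h=S(s)h\to h$ as $s\to0$, and $P_{t_i}\to0$ in $\mD'$. Writing
$P_s=\sum_ls^lf_l$, this means that $f_0=0$. Since $P$ solves \eqref{eq:CR}, we
also have $(l+1)f_{l+1}=-DBf_l$ for all $l$. Thus $P=0$. \qed

\section{Proof of Theorem \ref{thm:main2}}

We work in the second setting. Under (a), the solution $F=\gA u$ belongs to
$\mT$, and $(F_t)_\ta\to0$ in $\mD'$ as $t\to\infty$. When $q>1$ and
$\frac1p>\frac12-\frac1n$, the latter condition follows from the former. Indeed,
$F$ has order $\gamma=1+\frac np>\frac n2$ by \eqref{eq:order}, so $F_t\to0$ in
$L^2_{-n}$ by \eqref{eq:growth}.

Proposition \ref{prop:trace} with $\ell=0$ gives $h\in X_D$, with
$\|h\|_X\lesssim\|F\|_\mT$, such that $P_t=F_t-S^+(t)h$ is a polynomial. By
Theorem \ref{thm:AS}(4), $P\in\mT$ and $P=\gA w$ for some weak solution $w$. The
tangential part of $P_t$ is a polynomial which tends to $0$ in $\mD'$ at
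infinity, so $\nabla_xw=0$. Hence $w$ depends on $t$ only, and
$w'(t)=a^{-1}(P_t)_\no$ is a polynomial with coefficients in $\C^m$. By
\eqref{eq:order},
\[
 \Big(\fint_{t/2}^{2t}|w'(s)|^2\,ds\Big)^{1/2}\lesssim\mW P(t,0)
 \lesssim t^{-\gamma}\|P\|_\mT.
\]
As $\gamma>0$, letting $t\to\infty$ forces $w'=0$. Thus $F_t=S^+(t)h$. \qed

\section{Proofs of the two technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Let $v=(\lambda-B^*D)^{-1}\varphi$ and $w(x)=(\rho+\min(|x|,R))^n$, where
$\rho\ge1$ and $R>0$. The function $w$ is bounded and Lipschitz, with
$|\nabla w|\le nw/\rho$. Hence $wv\in\dom(D)$ and
\[
 (\lambda-B^*D)(wv)=w\varphi-B^*[D,w]v.
\]
By \eqref{eq:res}, there is $C$, independent of $\lambda$, $\rho$ and $R$, such
that
\[
 \|wv\|_2\le\frac C{|\lambda|}\|w\varphi\|_2+\frac C{|\lambda|\rho}\|wv\|_2.
\]
Take $\rho=1+2C/|\lambda|$, absorb the last term, and let $R\to\infty$. The
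result follows from $1+|x|\le\rho+|x|\le\rho(1+|x|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
Write $f=\tN F$. For $0<\sigma\le\tau$ and any family $\mathcal Q\subset\Delta_s$
with union $U$, the inclusion $\ell^\sigma\subset\ell^\tau$ gives
\begin{equation}\label{eq:ell}
 \Big(\sum_{Q\in\mathcal Q}|Q|\inf_Qf^\tau\Big)^{1/\tau}
 \lesssim s^{n/\tau-n/\sigma}\Big(\int_Uf^\sigma\Big)^{1/\sigma}.
\end{equation}
With $(\sigma,\tau)=(p,2)$, this and \eqref{eq:cube} prove the first estimate.

For the second, fix a scalar $\phi\in C_0^\infty(B(0,1))$ with integral $1$ and
set $\phi_r=r^{-n}\phi(\cdot/r)$. By \cite{FS}, we have to bound
$\sup_{r>0}|\phi_r*F_t|$ in $L^p$. Let $\MM$ be the Hardy--Littlewood maximal
operator.

Consider first $r\le t$. On $Q\in\Delta_t$, we have
$|\phi_r*F_t|\lesssim\MM(1_{Q^*}F_t)$. By H\"older's inequality, the $L^2$
boundedness of $\MM$ and \eqref{eq:cube},
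\[
 \int_Q\sup_{r\le t}|\phi_r*F_t|^p
 \lesssim|Q|\Big(\frac1{|Q|}\int_{Q^*}|F_t|^2\Big)^{p/2}\lesssim\int_Qf^p.
\]
It remains to sum over $Q$.

Next, let $r>t$. The equation gives $F_t=F_r+\int_t^rDBF_s\,ds$ in $L^2_\loc$.
Moving $D$ onto $\phi_r$, we get
\[
 |\phi_r*F_t(x)|\lesssim\fint_{B(x,r)}|F_r|
 +r^{-n-1}\int_0^r\!\!\int_{B(x,r)}|F_s|\,dy\,ds.
\]
The first term is at most $Cf(x)$, by \eqref{eq:slice}. For the second, choose
$\frac n{n+1}<\sigma<\min(p,1)$. If $s<r$, the cubes of $\Delta_s$ that meet
$B(x,r)$ lie in $B(x,2r)$. So \eqref{eq:cube} and \eqref{eq:ell} with $\tau=1$
yield
\[
 \int_{B(x,r)}|F_s|\lesssim s^{n-n/\sigma}r^{n/\sigma}\,
 \MM(f^\sigma)(x)^{1/\sigma}.
\]
As $n-n/\sigma>-1$, we may integrate in $s$, and we obtain
\[
 \sup_{r>t}|\phi_r*F_t|\lesssim f+\MM(f^\sigma)^{1/\sigma}.
\]
Since $\MM$ is bounded on $L^{p/\sigma}$, the proof is complete.
\end{proof}

\end{document}
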